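\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A converse to the Hinich--Getzler theorem]{When the interval becomes a circle:\\ a converse to the Hinich--Getzler theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maurer--Cartan elements of a nilpotent $L_\infty$-algebra with coefficients in polynomial forms on simplices make up a Kan complex. We prove the converse: for a non-negatively graded $L_\infty$-algebra $L$ of finite type, this simplicial set is a Kan complex if and only if $H_0(L)$ acts nilpotently on each homology group of $L$. Over the reals, the same condition decides whether it is weakly equivalent to its smooth counterpart under the natural inclusion. We also obtain a criterion for the dg Lie algebras of classical deformation theory. The main tool is homotopy transfer in characteristic $p$, where a corner of a simplex has the de Rham cohomology of a torus.
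\end{abstract}

\maketitle

\section{Introduction}

Since Sullivan's work on rational homotopy theory \cite{Sul}, the standard way to make a space out of a Lie algebra has been to take flat connections on simplices. The recipe applies to $L_\infty$-algebras as well. If $\Omega_n$ denotes the algebra of polynomial differential forms on the $n$-simplex, the \emph{nerve} of $L$ is the simplicial set
\[
\MC_\bullet(L)=\MC(\Omega_\bullet\otimes L).
\]
It is the spatial realisation of rational homotopy theory, the higher Deligne groupoid of deformation theory, and the starting point of the integration of $L_\infty$-algebras. In each of these roles one needs it to be a Kan complex, since that is what allows one to compose paths, homotopies between paths, and so on.

\smallskip

The Kan condition is known in the following situations.
\begin{itemize}
\item For \emph{Sullivan algebras}, it is a consequence of their lifting property \cite{BG,Sul}.
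\item For \emph{nilpotent} dg Lie algebras it was proved by Hinich \cite{Hin}, and for nilpotent $L_\infty$-algebras by Getzler \cite{Get}. It extends to complete $L_\infty$-algebras if the tensor product is completed~\cite{Ber}.
\item If polynomial forms are replaced by \emph{differentiable} ones, it holds for all non-negatively graded real $L_\infty$-algebras of finite type, nilpotent or not. This is a theorem of Henriques \cite{Hen}, and it underlies the later work on higher versions of Lie's third theorem \cite{RW,SS}.
\end{itemize}
This leaves the question of which non-nilpotent algebras have a Kan nerve in the original, algebraic, sense. Any such algebra could be integrated to an $\infty$-group over any field of characteristic zero, with no analysis involved. One may expect some algebras to fail, but it is not clear that all of them must. Transcendence of the holonomy is no obstacle in itself, for the holonomy is not part of the data, and a filler of a horn may have arbitrarily large degree. To the best of our knowledge, the question has not been decided even for ordinary Lie algebras.

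\smallskip

Our aim here is to answer it. We show that the nerve of a non-negatively graded $L_\infty$-algebra $L$ of finite type has fillers for all horns of dimension at most $N$ if and only if the Lie algebra $H_0(L)$ acts nilpotently on $H_0(L),\ldots,H_{N-2}(L)$ (Theorem~\ref{th:connective}). In particular, the nerve of a finite-dimensional Lie algebra is a Kan complex exactly when that algebra is nilpotent. For finite-dimensional algebras with finitely many brackets and no restriction on degrees, the same condition is necessary at every Maurer--Cartan element (Theorem~\ref{th:necessary}), and it is also sufficient in the classical setting of a dg Lie algebra with an algebraic gauge group (Theorem~\ref{th:deformation}). Passing to a fibrant replacement does not repair matters: over the reals, the inclusion of the polynomial nerve in the smooth one is a weak equivalence only in the nilpotent case (Theorem~\ref{th:smooth}).

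The obstruction to filling horns is arithmetic. A polynomial filler has finitely many coefficients, so it can be reduced modulo a prime $p$. In characteristic $p$ the form $t^{p-1}dt$ has no primitive, and the de Rham algebra of $\FF[t]/(t^p)$ has the cohomology of a circle. Near a vertex, an $n$-simplex thus turns into an $n$-torus, and the horn at that vertex turns into the torus with its top cell removed. Extension over that cell is obstructed by an analogue of a higher Whitehead product, which we compute by homotopy transfer. The cohomology computation is an instance of the Cartier isomorphism, and for ordinary connections the resulting constraint is the classical commutativity of $p$-curvature operators; see \cite[\S\S5, 7]{Katz} for both, and \cite{OV} for a general theory relating connections in characteristic $p$ to commuting operators.

\smallskip

Section~\ref{sec:background} fixes the conventions and recalls the nilpotent case. In Section~\ref{sec:transfer}, we carry out the transfer in characteristic $p$ and try it on a pair of constant connections. Section~\ref{sec:horns} relates horn filling to nilpotence, and Section~\ref{sec:smooth} compares the polynomial nerve with the smooth one. Some remaining questions are collected in Section~\ref{sec:further}.

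\section{$L_\infty$-algebras and their nerves}\label{sec:background}

This section contains standard material only; more details can be found in \cite{FHT,Get}.

\subsection{Conventions}

The ground field $\kk$ has characteristic zero. An $L_\infty$-algebra $L=\bigoplus L_j$ is graded homologically, so that a Lie algebra sits in degree $0$. In formulae we use the shifted, cohomologically graded, space $W$ with
\[
W^{-j-1}=L_j .
\]
The brackets are then graded symmetric maps $\ell_m\colon W^{\otimes m}\to W$ of degree $1$, and all signs are Koszul signs. The bracket $\ell_2$ makes $H_0(L)$ a Lie algebra and each $H_j(L)$ a module over it. We say that this action is \emph{nilpotent} if every element acts by a nilpotent operator.

\begin{definition}
An $L_\infty$-algebra $L$ is \emph{finite} if it is finite-dimensional and has finitely many nonzero brackets. It is \emph{connective of finite type} if $L_j=0$ for $j<0$ and each $L_j$ is finite-dimensional.
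\end{definition}

We write $\Omega_n=\kk[t_1,\ldots,t_n,dt_1,\ldots,dt_n]$, with the vertex $0$ of the simplex at the origin. The set $\MC_n(L)$ consists of the elements $\omega\in\Omega_n\otimes W$ of degree $0$ for which
\begin{equation}\label{eq:MC}
d\omega+\sum_{m\ge1}\frac1{m!}\ell_m(\omega,\ldots,\omega)=0 .
\end{equation}
The $L_j$-component of $\omega$ is a form of degree $j+1$, and the $L_j$-component of \eqref{eq:MC} is an equation between forms of degree $j+2$. For both classes of algebras, the sum is finite.

By an \emph{$n$-horn} we mean a collection of solutions of \eqref{eq:MC} on the faces $t_1=0$, \dots, $t_n=0$ whose pullbacks to the intersections of these faces agree. A \emph{filler} is an element of $\MC_n(L)$ with these pullbacks. This is the usual horn $\Lambda^n_0$. Every other horn is obtained from one of this kind by permuting the vertices, and $1$-horns have degenerate fillers. So the nerve is a Kan complex if and only if all $n$-horns with $n\ge2$ have fillers, and if and only if it is a quasi-category.

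\subsection{Twisting}

Let $L$ be finite. For $\alpha\in\MC_0(L)$, the brackets
\[
\ell^\alpha_m(w_1,\ldots,w_m)=\sum_{r\ge0}\frac1{r!}\ell_{r+m}(\alpha,\ldots,\alpha,w_1,\ldots,w_m)
\]
define a finite $L_\infty$-algebra $L^\alpha$, and $\omega\mapsto\omega+\alpha$ identifies its nerve with that of $L$; see \cite[\S4]{Get}. We shall also twist by simplices of positive dimension, keeping only the differential.

\begin{definition}
Let $B$ be a commutative dg algebra over a field, and $W$ a finite-dimensional graded vector space. A \emph{flat superconnection} on $B\otimes W$ is a linear operator $D$ of degree $1$ such that $D^2=0$ and $D(bu)=db\,u+(-1)^{|b|}b\,Du$ for $b\in B$ and $u\in B\otimes W$.
\end{definition}

Each $\omega\in\MC_n(L)$ gives a flat superconnection
\begin{equation}\label{eq:twisted}
D_\omega=d+\sum_{r\ge0}\frac1{r!}\ell_{r+1}(\omega,\ldots,\omega,-)
\end{equation}
on $\Omega_n\otimes W$, and this construction commutes with restriction to faces.

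\subsection{Minimal models and the nilpotent case}\label{sec:nilpotent}

Let $L$ be connective of finite type. By \cite[\S4.5.1]{Kon}, it is $L_\infty$-isomorphic to a direct sum $H\oplus K$, where $H=H_\bullet(L)$ has $\ell_1=0$, and $K$ is an acyclic complex with no other brackets. An $L_\infty$-morphism of connective algebras acts on simplices of the nerve by a finite formula, so
\begin{equation}\label{eq:split}
\MC_\bullet(L)\cong\MC_\bullet(H)\times\MC_\bullet(K).
\end{equation}
The second factor is a simplicial vector space, hence a Kan complex.

An $n$-simplex of the nerve is the same as a morphism of dg algebras $C^*(L)\to\Omega_n$, where the Chevalley--Eilenberg algebra $C^*(L)$ is freely generated by the spaces $L_j^*$ placed in degrees $j+1$. Recall that such an algebra is a \emph{Sullivan algebra} if it has a well-ordered set of free generators in which the differential of each generator involves only the preceding ones.

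\begin{proposition}[\cite{BG,Get,Hin,Sul}]\label{prop:nilpotent}
Let $L$ be connective of finite type, and let $N\ge2$. If $H_0(L)$ acts nilpotently on $H_j(L)$ for $0\le j\le N-2$, then all $n$-horns in $\MC_\bullet(L)$ with $n\le N$ have fillers.
\end{proposition}

\begin{proof}
By \eqref{eq:split}, we may assume that $L=H$. Put $H'=H/H_{\ge N-1}$. By Engel's theorem, each $H'_j$ has a basis in which $H_0$ acts by strictly triangular matrices. The dual bases, ordered first by $j$, exhibit $C^*(H')$ as a Sullivan algebra. Restriction of polynomial forms from a simplex to a horn is a surjective quasi-isomorphism, so $\MC_\bullet(H')$ is a Kan complex by the lifting lemma \cite[Lemma~12.4]{FHT}.

For $n\le N$, an $n$-horn for $H$ has no components in $H_{\ge N-1}$. Fill it in $\MC_\bullet(H')$. The filler, viewed as a form with values in $H_{\le N-2}$, solves \eqref{eq:MC} for $H$, because the remaining equations have form degree greater than $N$.
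\end{proof}

\subsection{The perturbation lemma}

We need homotopy transfer only in its linear form.

\begin{proposition}[\cite{Brown,Cra}]\label{prop:HPL}
Let $(M,\partial)$ be a complex, let $\pi$ be an idempotent chain map with image $M'$, and let $h$ be an operator of degree $-1$ with
\[
\partial h+h\partial=\id-\pi,\qquad h\pi=\pi h=h^2=0 .
\]
Let $\Theta$ be an operator of degree $1$ such that $D=\partial+\Theta$ squares to zero and $\Theta h$ is nilpotent. Put
\[
\pi'=\pi\sum_{r\ge0}(-\Theta h)^r\colon M\to M',\qquad D'=(\partial+\pi'\Theta)|_{M'} .
\]
Then $D'^2=0$, $\pi'D=D'\pi'$, and $\pi'$ is the identity on $M'$.
\end{proposition}

\section{Homotopy transfer in characteristic $p$}\label{sec:transfer}

In this section, $\FF$ denotes a field of odd characteristic $p$.

\subsection{The interval as a circle}

The ideal $(t^p)$ of $\FF[t,dt]$ is stable under $d$. Let $B_1$ be the quotient dg algebra, and put $\epsilon=t^{p-1}dt$. Let $\pi$ be the projection of $B_1$ onto the span of $1$ and $\epsilon$ that kills all other monomials. Define $h$ by
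\[
h(t^a\,dt)=\frac{t^{a+1}}{a+1}\quad(0\le a\le p-2),\qquad h(\epsilon)=0,\qquad h(t^a)=0 .
\]
Then $dh+hd=\id-\pi$ and $h\pi=\pi h=h^2=0$. The element $\epsilon$ annihilates every monomial other than $1$, so both $\pi$ and $h$ are linear over the exterior algebra on $\epsilon$.

On the tensor power
\[
B_n=B_1^{\otimes n}=\FF[t_1,\ldots,t_n,dt_1,\ldots,dt_n]/(t_1^p,\ldots,t_n^p)
\]
we use the operators $\pi^{\otimes n}$ and $\sum_i\pi^{\otimes(i-1)}\otimes h\otimes\id^{\otimes(n-i)}$, which we denote again by $\pi$ and $h$. They satisfy the same identities. The image of $\pi$ is the exterior algebra $E$ on the elements $\epsilon_i=t_i^{p-1}dt_i$, and both operators are $E$-linear in the graded sense.

For $I\subset\{1,\ldots,n\}$, we write $\epsilon_I$ and $dt_I$ for the products over $I$ in increasing order, and $B_I$ for the quotient of $B_n$ in which $t_i=dt_i=0$ for $i\notin I$. The \emph{$i$-th weight} of a monomial is its total degree in $t_i$ and $dt_i$. The operators $\pi$ and $h$ preserve all weights, and induce on $B_I$ the operators defined in the same way. Finally, we put $f=t_1+\cdots+t_n$, and use the same letter for the restrictions of this function.

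\subsection{Higher $p$-curvatures}

Let $D$ be a flat superconnection on $B_n\otimes W$, and let $\delta$ be the differential on $W=B_\varnothing\otimes W$ obtained by restricting $D$ to the origin. Then
\[
D=d+\delta+\Theta,
\]
where $\Theta$ is $B_n$-linear, lowers no weight, and raises the total weight. We apply Proposition~\ref{prop:HPL} to $\partial=d+\delta$, $\pi\otimes\id$ and $h\otimes\id$. It produces an $E$-linear differential $D'$ on $E\otimes W$, which we write as
\[
D'(1\otimes w)=\sum_I\epsilon_I\otimes\Psi_I(w).
\]
Here $\Psi_\varnothing=\delta$, and $\Psi_I$ is an endomorphism of $W$ of degree $1-|I|$. For an ordinary flat connection, only the operators $\Psi_i$ can be nonzero; they play the role of the $p$-curvature at the origin.

\begin{proposition}\label{prop:Psi}
The operators $\Psi_I$ have the following properties.
\begin{enumerate}
\item The operator $\Psi_I$ can be computed from the restriction of $D$ to $B_I\otimes W$.
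\item For every $\delta$-cycle $w$, we have
\[
\sum\pm\Psi_I\Psi_J(w)\in\delta W,
\]
where the sum is over the decompositions $\{1,\ldots,n\}=I\sqcup J$ with $I,J\ne\varnothing$. For $n=2$, the two terms have opposite signs.
\item Suppose that on $B_I\otimes W$ we have $\Theta(1\otimes w)=df\otimes Xw$ for all $w$, where $X$ is a chain map of degree $0$. Then $\Psi_I=-X^p$ if $|I|=1$, and $\Psi_I=0$ if $|I|\ge2$.
\item Suppose that $|I|\ge2$, and that on $B_I\otimes W$ we have
\[
\Theta(1\otimes w)=df\otimes Xw+dt_I\otimes Yw
\]
for all $w$, with $X$ as before. If $\delta x=0$, $Xx=0$ and $\delta Yx=0$, then
\[
\Psi_I(x)\equiv\pm X^{|I|(p-1)}Yx \pmod{\delta W}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Property (1) holds because $\pi$, $h$ and $\Theta$ commute with restriction to $B_I$. For (2), the $E$-linearity of $D'$ gives
\[
0=D'^2(1\otimes w)=\sum_{I,J}(-1)^{|J|}\epsilon_J\epsilon_I\otimes\Psi_I\Psi_J(w).
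\]
Take the coefficient of $\epsilon_1\cdots\epsilon_n$. The term with $J=\varnothing$ vanishes, and the term with $I=\varnothing$ is a boundary.

In the situation of (3), the formula for $D'$ shows that $\Psi_I$ is a polynomial in $X$ for $I\neq\varnothing$. Since it has degree $1-|I|$, it vanishes for $|I|\ge2$. For a single variable $t$, we have
\[
\pi'\Theta(1\otimes w)=\pi\sum_{r=0}^{p-1}\frac{(-t)^r}{r!}\,dt\otimes X^{r+1}w=-\epsilon\otimes X^pw
\]
by Wilson's theorem.

To prove (4), we work in $B_I\otimes W$, where
\begin{equation}\label{eq:PsiI}
D'(1\otimes x)=\pi'\Theta(1\otimes x)=\pi'(dt_I\otimes Yx).
\end{equation}
Let $t^a$ be a monomial in the variables from $I$ with $1\le a_i\le p-1$ for some $i$. Let $\eta=\pm t^a\,dt_{I\setminus\{i\}}$, the sign being chosen so that $dt_i\,\eta=t^a\,dt_I$. Since $\eta$ has positive form degree, it is annihilated by $dt_I$. For every $\delta$-cycle $u$, we therefore have
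\[
D(\eta\otimes u)=a_i\,(t^a/t_i)\,dt_I\otimes u+t^a\,dt_I\otimes Xu .
\]
All the weights of $\eta$ indexed by $I$ are positive, so $\pi'(\eta\otimes u)\in\epsilon_I\otimes W$. Consequently $\pi'D(\eta\otimes u)=D'\pi'(\eta\otimes u)$ lies in $\epsilon_I\otimes\delta W$, which means that
\[
\pi'\bigl((t^a/t_i)\,dt_I\otimes u\bigr)\equiv-\frac1{a_i}\,\pi'(t^a\,dt_I\otimes Xu)\pmod{\epsilon_I\otimes\delta W}.
\]
Starting from \eqref{eq:PsiI}, we use this congruence $|I|(p-1)$ times to raise each exponent from $0$ to $p-1$. The form then becomes $\epsilon_I$, on which $\pi'$ is the identity, and the accumulated scalar is $\pm1$ by Wilson's theorem.
\end{proof}

\subsection{A toy example: two constant connections}\label{sec:toy}

Let us explain how these operators are used in characteristic zero. Suppose that $D$ is a flat superconnection on $\Omega_n\otimes W$ over $\kk$, with restriction $\delta$ to the origin. Choose a homogeneous basis of $W$ which consists of representatives of a basis of $H(W)$ and of pairs $w,\delta w$. Let $R\subset\kk$ be a finitely generated subring that contains $1/2$, the coefficients of $D$ in this basis, and any other finite set of scalars that we wish to keep. The quotient of $R$ by a maximal ideal is a finite field $\FF$ of odd characteristic $p$. By the Leibniz rule, $D$ induces a flat superconnection on $B_n\otimes W_\FF$, which we call a \emph{reduction} of $D$. Our choice of basis ensures that $H(W_\FF)$ has the same basis as $H(W)$, and that passing to cohomology commutes with reduction for chain maps defined over $R$.

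We denote by $X=X_s+X_n$ the Jordan decomposition of an operator.

\begin{proposition}\label{prop:toy}
Let $(W,\delta)$ be a finite-dimensional complex over $\kk$, and let $X,Y$ be chain maps of degree $0$. Suppose that a flat superconnection on $\Omega_2\otimes W$ restricts to $d+\delta+dt_1X$ on the axis $t_2=0$, and to $d+\delta+dt_2Y$ on the axis $t_1=0$. Then the operators induced by $X$ and $Y$ on $H(W)$ have commuting semisimple parts.
\end{proposition}

\begin{proof}
We may assume that $\kk$ is algebraically closed. We keep the letters $X,Y$ for the operators on $H(W)$, and suppose that $[X_s,Y_s]\ne0$. Choose $R$ so that it contains the eigenvalues of $X_s$ and $Y_s$, the entries of their spectral projections, and the inverse of a nonzero entry of $[X_s,Y_s]$. By Proposition~\ref{prop:Psi}(1)--(3), the operators $X^p$ and $Y^p$ commute on $H(W_\FF)$. Let $q>\dim W$ be a positive power of $|\FF|$. On $H(W_\FF)$ we have $X^q=X_s^q+X_n^q=X_s$, and likewise $Y^q=Y_s$. So $X_s$ and $Y_s$ commute after reduction, contrary to the choice of $R$.
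\end{proof}

\begin{corollary}
Let $X$ and $Y$ be square matrices of the same size. The connections $d+X\,dt_1$ and $d+Y\,dt_2$ on the coordinate axes extend to a flat polynomial connection on the plane if and only if $[X_s,Y_s]=0$.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:toy}. If $[X_s,Y_s]=0$, conjugate the flat connection $d+X_s\,dt_1+Y_s\,dt_2$ by the polynomial matrix $e^{-t_1X_n}e^{-t_2Y_n}$.
\end{proof}

\section{Horn filling and nilpotence}\label{sec:horns}

\subsection{The necessary condition}

\begin{theorem}\label{th:necessary}
Let $L$ be a finite $L_\infty$-algebra, let $\alpha\in\MC_0(L)$, and let $n\ge2$. If every $n$-horn in $\MC_\bullet(L)$ whose vertices are all equal to $\alpha$ has a filler, then $H_0(L^\alpha)$ acts nilpotently on $H_{n-2}(L^\alpha)$.
\end{theorem}

\begin{proof}
Replacing $L$ by $L^\alpha$, we assume that $\alpha=0$, and we put $\delta=\ell_1$. For a cycle $x\in W^{-1}=L_0$, define an operator $X$ on $W$ by
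\begin{equation}\label{eq:X}
\ell_2(\eta\otimes x,1\otimes w)=\eta\otimes Xw\qquad\text{for $1$-forms }\eta .
\end{equation}
It is a chain map of degree $0$, it induces the action of $[x]$ on homology up to sign, and $Xx=0$.

Let first $n=2$, and suppose that $\frg=H_0(L)$ is not nilpotent. We claim that there are $a,b\in\frg$ for which $(\ad a)_s$ and $(\ad b)_s$ do not commute. Otherwise, the operators $(\ad a)_s$ are simultaneously diagonalisable over the algebraic closure of $\kk$, so only finitely many subspaces occur as their kernels. Each $a$ lies in the kernel of $(\ad a)_s$, and this kernel is a proper subspace unless $\ad a$ is nilpotent. The elements $a$ with $\ad a$ not nilpotent form a nonempty Zariski open subset of $\frg$, and such a subset cannot be covered by finitely many proper subspaces. This proves the claim.

Represent $a$ and $b$ by cycles $x$ and $y$, with the associated operators $X$ and $Y$. The elements $dt_1\otimes x$ and $dt_2\otimes y$ form a $2$-horn. If $\omega$ were a filler, the superconnection $D_\omega$ would restrict to $d+\delta+dt_1X$ and $d+\delta+dt_2Y$ on the axes. This contradicts Proposition~\ref{prop:toy}.

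Let now $n\ge3$, and suppose that $X$ is not nilpotent on $H_{n-2}(L)$ for some cycle $x\in L_0$. Take a nonzero class $[v]\in H_{n-2}(L)$ in the Fitting summand on which $X$ is invertible. There is a polynomial $g$ with
\begin{equation}\label{eq:Fitting}
[v]=g(X)X[v].
\end{equation}
Put $J=\{2,\ldots,n\}$ and $f=t_1+\cdots+t_n$, and consider the forms
\begin{equation}\label{eq:horn}
df\otimes x+dt_J\otimes v\quad\text{on the face }t_1=0,\qquad
df\otimes x\quad\text{on the faces }t_i=0,\ i\in J .
\end{equation}
On each face, the forms involved are closed and the product of any two of them vanishes. Since $x$ and $v$ are cycles, \eqref{eq:MC} holds. The form $dt_J$ pulls back to zero on the intersection of the first face with any other. So \eqref{eq:horn} is an $n$-horn.

Suppose that it has a filler $\omega$, and write $D_\omega=d+\delta+\Theta$. By \eqref{eq:twisted}, on the face $t_1=0$ we have
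\[
\Theta(1\otimes w)=df\otimes Xw+dt_J\otimes Yw,\qquad Y=\pm\ell_2(v,-),
\]
and on the other faces the same formula holds without the last term. By the symmetry of $\ell_2$, we have $Yx=\pm Xv$; in particular, $Yx$ is a cycle.

Take a reduction of $D_\omega$ for which $R$ contains the coordinates of $x$ and $v$, the coefficients of $g$, and the inverse of a nonzero coordinate of $[v]$. A proper subset $I\ne J$ of $\{1,\ldots,n\}$ omits some $i\in J$. So Proposition~\ref{prop:Psi}(1) and (3) show that $\Psi_1=-X^p$, and that $\Psi_I=0$ for every proper subset $I\ne J$ with $|I|\ge2$. As $n\ge3$, every decomposition into two nonempty subsets has a part with at least two elements. Hence only two terms remain in Proposition~\ref{prop:Psi}(2):
\[
\Psi_1\Psi_J(x)\pm\Psi_J\Psi_1(x)\in\delta W_\FF .
\]
The second term vanishes because $Xx=0$. By Proposition~\ref{prop:Psi}(4), the first one is congruent to $\pm X^mv$ modulo boundaries, where $m=p+(n-1)(p-1)+1$. Thus $X^m[v]=0$ in $H(W_\FF)$, and \eqref{eq:Fitting} gives $[v]=g(X)^mX^m[v]=0$ there. This contradicts the choice of $R$.
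\end{proof}

\begin{remark}
The only property of a filler that was used is that its Taylor coefficients at the origin lie in a finitely generated ring. This also holds for forms which are regular on an \'etale neighbourhood of the origin. So our horns cannot be filled even locally by forms with algebraic functions as coefficients.
\end{remark}

\subsection{Connective algebras}

We can now prove the converse of Proposition~\ref{prop:nilpotent}.

\begin{theorem}\label{th:connective}
Let $L$ be a connective $L_\infty$-algebra of finite type over a field of characteristic zero, and let $N\ge2$. All horns of dimension at most $N$ in $\MC_\bullet(L)$ have fillers if and only if $H_0(L)$ acts nilpotently on $H_j(L)$ for $0\le j\le N-2$. In particular, $\MC_\bullet(L)$ is a Kan complex if and only if $H_0(L)$ acts nilpotently on every $H_j(L)$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{prop:nilpotent}. Suppose that all $n$-horns have fillers for some $n\ge2$. By \eqref{eq:split}, the same is true for the minimal model $H$. The nerve of $H$ has the same simplices of dimension at most $n$ as the nerve of the quotient $H/H_{\ge n}$. That quotient is finite, because $\ell_m$ raises the homological degree by $m-2$. By Theorem~\ref{th:necessary}, the action of $H_0$ on $H_{n-2}$ is nilpotent.
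\end{proof}

\begin{corollary}\label{cor:Lie}
For a finite-dimensional Lie algebra $\frg$, the following are equivalent: $\MC_\bullet(\frg)$ is a Kan complex; all its $2$-horns have fillers; $\frg$ is nilpotent.
\end{corollary}

\begin{remark}
Getzler's smaller nerve $\gamma_\bullet(L)\subset\MC_\bullet(L)$ consists of the simplices annihilated by Dupont's homotopy \cite{Get}. The horns in the proof of Theorem~\ref{th:necessary} have constant coefficients. Such forms are Whitney forms, and Dupont's homotopy annihilates them. So for a non-nilpotent Lie algebra, or more generally a finite algebra that violates the conclusion of Theorem~\ref{th:necessary}, no simplicial set between $\gamma_\bullet(L)$ and $\MC_\bullet(L)$ is a Kan complex.
\end{remark}

\subsection{Deformation theory}

Let $\kk$ be algebraically closed, and let $(L,\partial)$ be a finite-dimensional dg Lie algebra with $L_j=0$ for $j>0$, which is the range of degrees of the Deligne groupoid \cite{GM}. The Lie algebra $L_0$ acts on $L_{-1}$ by the affine maps $\rho(x)(\alpha)=[x,\alpha]-\partial x$. We assume that this \emph{gauge action} is the derivative of an algebraic action of a connected linear algebraic group $G$ with Lie algebra $L_0$. The group $G$ preserves $\MC_0(L)$, and the stabiliser $G_\alpha$ of a Maurer--Cartan element has Lie algebra $H_0(L^\alpha)$.

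An $n$-simplex of the nerve is a pair $(\xi,A)$, where $\xi\colon\mathbb{A}^n\to\MC_0(L)$ is a polynomial map, $A$ is a flat $L_0$-valued connection form, and
\begin{equation}\label{eq:parallel}
d\xi+\rho(A)(\xi)=0 .
\end{equation}
The image of $\xi$ lies in one orbit. Indeed, if $Z\subset L_{-1}$ is closed and $G$-stable, then by \eqref{eq:parallel} the ideal of $\kk[t_1,\ldots,t_n]$ generated by the pullback of the ideal of $Z$ is stable under all partial derivatives. It is thus zero or the whole ring, so the image of $\xi$ is contained in $Z$ or disjoint from it. It remains to take for $Z$ the closure and the boundary of the orbit of $\xi(0)$. Therefore, the nerve is a disjoint union of simplicial sets $\MC_\bullet(L)_{G\alpha}$ indexed by the orbits.

\begin{theorem}\label{th:deformation}
The simplicial set $\MC_\bullet(L)_{G\alpha}$ is a Kan complex if and only if the Lie algebra $H_0(L^\alpha)$ is nilpotent.
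\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{th:necessary} for $n=2$. Suppose that $H_0(L^\alpha)$ is nilpotent. The identity component of $G_\alpha$ is then an iterated extension of copies of $\mathbb{G}_a$ and $\mathbb{G}_m$. The space $\mathbb{A}^n$ is affine, simply connected, and has trivial Picard group, so all $G_\alpha$-torsors over it are trivial.

For a variety $Z$, let $\Sing Z$ be the simplicial set of morphisms $\mathbb{A}^n\to Z$. By the previous paragraph, $\Sing(G\alpha)$ is the quotient of the simplicial group $\Sing G$ by its subgroup $\Sing G_\alpha$. Hence $\Sing G\to\Sing(G\alpha)$ is a Kan fibration, and $\Sing G$ is a Kan complex \cite[\S\S17, 18]{May}. This simplicial group acts on the nerve by
\[
g\cdot(\xi,A)=(g\xi,\;gAg^{-1}-dg\,g^{-1}).
\]
Let $(\xi,A)$ be a horn in $\MC_\bullet(L)_{G\alpha}$. A horn is contractible, so $\xi$ lifts to a horn in $\Sing G$, which has a filler $g$. The first component of $g^{-1}\cdot(\xi,A)$ is the constant $\alpha$. By \eqref{eq:parallel}, its second component is a horn in the nerve of the Lie algebra $H_0(L^\alpha)$, so it has a filler $A'$ by Proposition~\ref{prop:nilpotent}. Then $g\cdot(\alpha,A')$ fills the given horn.
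\end{proof}

For example, let $V$ be a finite-dimensional vector space, and let $L_{-j}=\Hom(V^{\otimes(j+1)},V)$ for $j=0,1,2$, with the Gerstenhaber bracket and $G=GL(V)$. The part of the nerve lying over the isomorphism class of an associative product on $V$ is a Kan complex precisely when the derivations of that product form a nilpotent Lie algebra.

\begin{remark}\label{rem:nonalgebraic}
The gauge action has to be algebraic here. Let $L_0$ have a basis $a,b$ with $[a,b]=b$, let $L_{-1}$ be spanned by a central element $z$, and put $\partial a=z$, $\partial b=0$. For every $\alpha$, the homology of $L^\alpha$ is spanned by $b$, so the condition of Theorem~\ref{th:necessary} holds. However, \eqref{eq:parallel} only says that $\xi$ is a primitive of the $a$-component of $A$. Thus every $2$-horn for $L_0$ lifts to one for $L$, and the nerve of $L$ is not a Kan complex by Corollary~\ref{cor:Lie}.
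\end{remark}

\section{Polynomial and smooth nerves}\label{sec:smooth}

Let $\kk=\RR$, and denote by $\MC^\infty_\bullet(L)$ the simplicial set defined by \eqref{eq:MC} with smooth forms on the geometric simplices. This is the nerve that integrates $L$ \cite{Hen,Sul}. A simplicial set which is not a Kan complex may still have the right homotopy type. We show that this does not happen here.

\begin{theorem}\label{th:smooth}
Let $L$ be a real connective $L_\infty$-algebra of finite type. The inclusion $\MC_\bullet(L)\to\MC^\infty_\bullet(L)$ is a weak equivalence if and only if $H_0(L)$ acts nilpotently on every $H_j(L)$. If $j$ is the least index for which the action is not nilpotent, the inclusion is not injective on $\pi_{j+1}$.
\end{theorem}

\begin{proof}
The nilpotent case is standard. By Section~\ref{sec:nilpotent}, $C^*(L)$ is then a Sullivan algebra. Adjoining its generators one at a time presents both nerves as limits of towers of principal fibrations, which stabilise in each simplicial degree. For a generator of degree $m$, the fibres are the simplicial vector spaces of closed $m$-forms, polynomial or smooth. Both are of type $K(\RR,m)$, with $\pi_m$ identified with $\RR$ by integration. So the inclusion is a weak equivalence.

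Suppose now that $j$ is as in the statement. The decomposition \eqref{eq:split} holds for both nerves, so we may assume that $L=H$ is minimal. Choose $x\in H_0$ for which the operator $X$ of \eqref{eq:X} has an eigenvalue $\lambda\ne0$ on $H_j\otimes\CC$. After rescaling $x$, we may assume that $\lambda$ is transcendental and $e^\lambda\ne1$.

On the prism $[0,1]\times\Delta^{j+1}$, let $s$ be the first coordinate and $\beta=dt_1\cdots dt_{j+1}$. For $v\in H_j$, the smooth form
\begin{equation}\label{eq:prism}
ds\otimes x+\beta\otimes e^{-sX}v
\end{equation}
solves \eqref{eq:MC}. It pulls back to $\beta\otimes v$ on the bottom, to $\beta\otimes e^{-X}v$ on the top, and to $ds\otimes x$ on the sides. These forms are polynomial. Using the standard triangulation of the prism, we obtain a $(j+1)$-sphere $S_v$ in $\MC_\bullet(H)$ which is null-homotopic in $\MC_\bullet^\infty(H)$. We shall show that it is not null-homotopic in $\MC_\bullet(H)$ for a suitable $v$.

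Since $\lambda$ and $2\pi i$ are transcendental, there is an automorphism $\sigma$ of the field $\CC$ with $\sigma(\lambda)=2\pi i$. Note that
\begin{equation}\label{eq:sigma}
\sigma(e^{-\lambda})\ne1=e^{-\sigma(\lambda)} .
\end{equation}
Let $H^\sigma$ be the complex $L_\infty$-algebra obtained by applying $\sigma$ to the structure constants of $H$. Applying $\sigma$ to the coefficients of polynomial forms gives a simplicial map $\MC_\bullet(H)\to\MC_\bullet(H^\sigma)$. It suffices to show that $\sigma S_v$ is not null-homotopic.

Let $j=0$. By \eqref{eq:sigma}, the matrices $\sigma(e^{-X})$ and $e^{-\sigma X}$ are different, so we can choose $v$ for which
\[
v'=\sigma(e^{-X}v)\quad\text{and}\quad v''=e^{-\sigma X}\sigma v
\]
are different. Holonomy in a Lie group with Lie algebra $H_0^\sigma$ is trivial on null-homotopic loops of the nerve. The loop $\sigma S_v$ is a square with top edge $\beta\otimes v'$. If $v'$ is replaced by $v''$, the square bounds a smooth flat connection of the form \eqref{eq:prism}, and so has trivial holonomy. Hence $\sigma S_v$ can be null-homotopic only if $\exp v'=\exp v''$. This fails once $v$ is divided by a large integer, because $\exp$ is injective near zero.

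Let $j\ge1$. The Lie algebra $H_0^\sigma$ is now nilpotent, so $H_j^\sigma$ is the direct sum of its generalised weight spaces for the operators \eqref{eq:X}. Choose a weight $\chi$ with $\chi(\sigma x)=2\pi i$, and a nonzero linear function $\phi$ on $H_j^\sigma$ which is a common eigenvector of weight $\chi$ for the transposed operators. View $\chi$ and $\phi$ as generators of $C^*(H^\sigma)$ of degrees $1$ and $j+1$. Then $d\chi=0$, and
\[
(d+\chi)\phi=P
\]
belongs to the subalgebra $C$ generated in degrees at most $j$. By the minimality of $j$, this is a Sullivan algebra, and $\chi$ may be taken as its first generator.

The complex $(C,d+\chi)$ is acyclic. This is clear for the subalgebra generated by $\chi$, and acyclicity is preserved when a generator is adjoined, as one sees by filtering by the powers of that generator. So $P=(d+\chi)Q$ for some $Q\in C$ of degree $j+1$, and $c=\phi-Q$ satisfies $(d+\chi)c=0$.

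The pairs $(\omega,F)$, where $\omega\colon C^*(H^\sigma)\to\Omega_n\otimes\CC$ is a simplex and $F$ is a polynomial with $dF=\omega(\chi)$, form a covering of $\MC_\bullet(H^\sigma)$. The form $e^F\omega(c)$ is closed, so by Stokes' formula
\[
(\omega,F)\longmapsto\int_{\Delta^{j+1}}e^F\omega(c)
\]
is a cocycle on that covering. The sphere $\sigma S_v$ lifts to the covering with $F=2\pi is$. On this sphere, all generators of $C$ are sent to multiples of $ds$, and $Q$ has degree at least $2$, so $Q$ is sent to zero. Only the top and the bottom of the prism contribute to the value of the cocycle. Since $\phi\circ\sigma X=\sigma(\lambda)\phi$, we have $\phi\circ\sigma(e^{-X})=\sigma(e^{-\lambda})\phi$, and that value is
\[
\pm\frac{1-\sigma(e^{-\lambda})}{(j+1)!}\,\phi(\sigma v).
\]
The vectors $\sigma v$ span $H_j^\sigma$, so by \eqref{eq:sigma} this number is nonzero for some $v$. For such $v$, the lifted sphere is not null-homotopic, and neither is $\sigma S_v$.
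\end{proof}

\section{Further directions}\label{sec:further}

For finite $L_\infty$-algebras with components of negative degree, Theorem~\ref{th:necessary} gives a necessary condition only. Remark~\ref{rem:nonalgebraic} suggests that a complete criterion should take into account the differential Galois groups of the bundles $H_j(L^\alpha)$ along polynomial paths of Maurer--Cartan elements. It would also be natural to look for a relative version of Theorem~\ref{th:connective}, describing the surjections of $L_\infty$-algebras that induce Kan fibrations.

Theorem~\ref{th:smooth} says that the nerve of a non-nilpotent algebra is not the expected space, but it does not say what that space is. Its proof relies on transcendental scalars, so over a number field even the first question remains: is holonomy injective on the fundamental group of $\MC_\bullet(\frg)$? This amounts to asking whether every multiplicative relation between path-ordered exponentials of polynomial paths with algebraic coefficients is a consequence of Stokes' formula for flat polynomial connections.

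\begin{thebibliography}{99}

\bibitem{Ber} A.~Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}, Homology Homotopy Appl. \textbf{17} (2015), 343--369.

\bibitem{BG} A.~K. Bousfield and V.~K. A.~M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. \textbf{8} (1976), no.~179.

\bibitem{Brown} R.~Brown, \emph{The twisted Eilenberg--Zilber theorem}, Simposio di Topologia (Messina, 1964), Oderisi, Gubbio, 1965, pp.~33--37.

\bibitem{Cra} M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol.~205, Springer, 2001.

\bibitem{Get} E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. (2) \textbf{170} (2009), 271--301.

\bibitem{GM} W.~M. Goldman and J.~J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

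\bibitem{Hen} A.~Henriques, \emph{Integrating $L_\infty$-algebras}, Compos. Math. \textbf{144} (2008), 1017--1045.

\bibitem{Hin} V.~Hinich, \emph{Descent of Deligne groupoids}, Internat. Math. Res. Notices (1997), no.~5, 223--239.

\bibitem{Katz} N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem{Kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{May} J.~P. May, \emph{Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem{OV} A.~Ogus and V.~Vologodsky, \emph{Nonabelian Hodge theory in characteristic $p$}, Publ. Math. IH\'ES \textbf{106} (2007), 1--138.

\bibitem{RW} C.~L. Rogers and J.~Wolfson, \emph{Lie's third theorem for Lie $\infty$-algebras}, preprint, 2024.

\bibitem{SS} P.~\v{S}evera and M.~\v{S}ira\v{n}, \emph{Integration of differential graded manifolds}, Int. Math. Res. Not. (2020), no.~20, 6769--6814.

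\bibitem{Sul} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
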